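\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\begin{document}
\title{{\bf Some measures with more differences than threefold sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1974 Connolly and Williamson asked for a measure $\lambda$ on the line such that $\lambda * \tilde\lambda$ is absolutely continuous while the convolution power $\lambda^k$ is singular, and they found one for $k=2$. We solve the case $k=3$ in part. First we construct a probability measure for which $\lambda^3$ lives on a compact null set, although at least half the mass of $\lambda * \tilde\lambda$ is absolutely continuous. Secondly we determine exactly which of the mixed powers $\lambda^a * \tilde\lambda^b$ of a given length can be singular while the rest are absolutely continuous, and we show that $\lambda^3 * \tilde\lambda^3$ can be absolutely continuous while $\lambda^7$ is singular. Thirdly we prove that any improvement of the constant one half would give a complete solution for $k=3$.
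\end{abstract}

\begin{center} {\bf 1. Introduction} \end{center}

Let $\lambda$ be a Borel probability measure on $\R$. Its reflection is defined by $\tilde\lambda(E) := \lambda(-E)$, and $\lambda^k$ denotes its $k$-fold convolution power. Thus, if $X_1,X_2,\dots$ are independent with law $\lambda$, then
$$X_1 + \cdots + X_k \ \hbox{ has law } \ \lambda^k, \qquad X_1 - X_2 \ \hbox{ has law } \ \lambda * \tilde\lambda .$$
These measures are weighted versions of the sumset $kE := E + \cdots + E$ and the difference set $E-E$, where $E$ is the support of $\lambda$. The words null, singular and absolutely continuous (a.c.) will always refer to Lebesgue measure. Convolution is a smoothing operation, so for $k \geq 3$ one expects $\lambda^k$ to be at least as well spread out as $\lambda * \tilde\lambda$.

For sets this expectation is wrong. Haight [2] found, for each $k$, sets of residues $A$ such that $A-A$ is the whole group while $kA$ has long gaps. From these he built a set $E$ of reals with $E-E = \R$ and every $kE$ null. Ruzsa [9] gave a quantitative version, and Kravitz [6] has recently used the same method to decide which inequalities $|sA-tA| \leq |uA-vA|$ hold for all finite sets of integers.

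Connolly and Williamson [1], who were interested in the structure of the measure algebra, raised the corresponding problem for measures :

\quad `For which $k$ can $\lambda * \tilde\lambda$ be absolutely continuous and $\lambda^k$ singular ?'

Using Singer's perfect difference sets they showed that $k=2$ is possible. They also showed that their measure has $\lambda^k$ a.c. for $k \geq 6$, and Ludvik [8] proved that this is so already for $k \geq 3$. We know of no earlier progress for any $k \geq 3$.

Two observations indicate where the difficulty lies :

1. To make $A-A$ large it is enough to supply one pair of elements for each difference, and this is how the sets in [6] and [9] are built. For measures, the differences have to come from {\em typical} pairs.

2. If $\lambda * \tilde\lambda$ has a density in $L^{k/(k-1)}$, then $|\hat\lambda|^2 \in L^k$ by the Hausdorff--Young inequality, so $\lambda^k$ has a density in $L^2$. Hence absolute continuity cannot be obtained from the usual $L^2$ estimates.

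Our first result is

{\bf Theorem 1} {\em There are probability measures $\mu,\nu$, carried by compact sets $E,F \subset [0,1]$, such that $\mu * \tilde\nu$ is absolutely continuous, while $E + kF$ and $kE+F$ are null for every $k \geq 1$.

Consequently there is a probability measure $\lambda$, carried by a compact set $K$, such that $K+K+K$ is null and the absolutely continuous part of $\lambda * \tilde\lambda$ has mass at least $1/2$.}

In particular $\lambda^3$ is singular. We stress that this falls short of what is asked for in [1], namely mass $1$, and that we do not settle that problem for any $k \geq 3$.

For mixed powers $\lambda^a * \tilde\lambda^b$ we do obtain full absolute continuity. Theorem 7 says that, among the mixed powers of one length $a+b$, the singular and the a.c. ones can be prescribed at will, subject only to the symmetry between $(a,b)$ and $(b,a)$. The theorem of [1] is one instance of length two. The statement is an analogue for measures of the results of Iyer, Lazarev, Miller and Zhang [5] on generalised sum-dominant sets. Theorem 8 gives measures for which a mixed power is a.c. and a {\em longer} pure power is singular. So the behaviour found by Ludvik, where one extra factor restores absolute continuity, is not a general law.

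Finally we ask whether the constant $1/2$ in Theorem 1 can be improved. Theorem 9 shows that there is no intermediate stage : among measures with $\lambda^3$ singular, the largest possible mass of the a.c. part of $\lambda * \tilde\lambda$ is either exactly $1/2$ or exactly $1$.

Several of our tools are borrowed. Building a measure digit by digit from distributions on cyclic groups is the method of [1]. That a simplex has many more differences than sums was exploited by Hennecart, Robert and Yudin [3], and entropies of sums and differences were compared by Lapidoth and Pete [7]. Ruzsa [9] uses a random projection to pass to residues, and the form of this that we need is the leftover hash lemma of [4]. The labels in Lemma 5 play the same role as the indexing coordinate in [6] and [9].

Section 2 contains the proof of Theorem 1, and Section 3 treats mixed powers. Theorem 9 is proved in Section 4, and Section 5 describes what is left open.

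\begin{center} {\bf 2. Proof of Theorem 1} \end{center}

Write $\Z_q := \Z/q\Z$, where always $q \geq 2$. The {\em distance} between two random variables means the total variation distance between their laws. Unless otherwise stated, the Shannon entropy $H$ is measured in bits, and $h(x) := -x\log_2 x - (1-x)\log_2(1-x)$. Recall that an integer-valued variable with $\E|Z| < \infty$ has finite entropy.

{\sc Definition :} A random element $Y$ of $\Z_q$ is {\em $\epsilon$-flat} if its distance from a uniform element is at most $\epsilon$. It is {\em $\epsilon$-thin} if there is a set $C \subset \Z_q$ with $|C| \leq \epsilon q$ and $\Prob(Y \in C) \geq 1-\epsilon$.

The argument has two stages :

{\sc Part One} : a construction in finite cyclic groups. \\
{\sc Part Two} : the passage from cyclic groups to the line.

\begin{center} {\bf Part One} \end{center}

For a random variable $Z$, let $Z^{[n]}$ be a vector of $n$ independent copies of $Z$.

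{\bf Lemma 2} {\em Let $Z$ be integer-valued with $\E|Z| < \infty$, and let $0 < L < H(Z)$. For each $n$ let $q$ be a prime with $2^{Ln} \leq q \leq 2^{Ln+2}$, and choose a homomorphism $\pi : \Z^n \rightarrow \Z_q$ uniformly at random. Then the average over $\pi$ of the distance between $\pi(Z^{[n]})$ and a uniform element of $\Z_q$ tends to $0$ as $n \rightarrow \infty$.}

{\sc Proof} : Fix $L'$ with $L < L' < H(Z)$. Let $p$ be the law of $Z^{[n]}$ and set
$$T := \{ z \in \Z^n : p(z) \leq 2^{-L'n}, \ |z_i| < q/2 \ \hbox{ for all } i\}, \qquad w := \sum_{z \in T} p(z).$$
By the law of large numbers, applied to $-\log_2 p(Z^{[n]})$, the first condition holds with probability tending to $1$. The second fails with probability at most $2n\E|Z|/q$. Hence $w \rightarrow 1$.

For $y \in \Z_q$ let $f(y)$ be the sum of $p(z)$ over those $z \in T$ with $\pi(z) = y$. Distinct points of $T$ are incongruent modulo $q$, so they have the same image with probability exactly $1/q$. Therefore
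$$\E_\pi \sum_{y} \Big( f(y) - {w \over q} \Big)^2 = \E_\pi \sum_y f(y)^2 - {w^2 \over q} \leq \sum_{z \in T} p(z)^2 \leq 2^{-L'n}.$$
By the Cauchy--Schwarz inequality the average distance is at most $(1-w) + \frac12 (q2^{-L'n})^{1/2}$, which tends to $0$.

The next lemma rests on the following asymmetry. A geometric variable has a sharp edge at $0$. A step to the right, taken with small probability $t$, adds only $O(t)$ to its entropy. A step to the left can cross the edge, and adds an amount of order $t \log(1/t)$.

{\bf Lemma 3} {\em For every $k \geq 1$ and $\epsilon > 0$ there are a modulus $q$, sets $A,B \subset \Z_q$ and independent random variables $U \in A$, $V \in B$, such that $U-V$ is $\epsilon$-flat and $|A + kB| \leq \epsilon q$.}

{\sc Proof} : Set $t := 2^{-4k-4}$. Let $X,Y$ be independent, with
$$\Prob(X = j) = 2^{-j-1} \ \ (j \geq 0), \qquad \Prob(Y=1) = t, \quad \Prob(Y=0) = 1-t.$$
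Then $\E X = 1$ and $H(X) = 2$. The difference $Z := X-Y$ equals $-1$ with probability $t/2$, and equals $j \geq 0$ with probability $(1-t/2)2^{-j-1}$. Since $h(t/2) > \frac{t}{2}\log_2 \frac{2}{t} = (2k + \frac52)t$, we have
\begin{equation}
H(Z) = h(t/2) + 2 - t > L, \qquad \hbox{where } L := 2 + \big(2k + \tfrac32\big)t.
\end{equation}
By Lemma 2, for all large $n$ we can fix a prime $q \geq 2^{Ln}$ and a homomorphism $\pi : \Z^n \rightarrow \Z_q$ such that $\pi(X^{[n]}) - \pi(Y^{[n]})$ is $\epsilon/2$-flat.

Let $\Delta(s)$ be the set of vectors in $\Z^n$ whose coordinates are non-negative and have sum at most $s$. Thus $|\Delta(s)| = \binom{n + \lfloor s \rfloor}{n} \leq 2^{n+s}$. The two events
$$X^{[n]} \in \Delta((1+t)n), \qquad Y^{[n]} \in \Delta(2tn)$$
have probability tending to $1$. Condition on both, and let $U$ and $V$ be the images under $\pi$ of the conditioned vectors. They are independent, and $U-V$ is $\epsilon$-flat when $n$ is large. They take values in $A := \pi(\Delta((1+t)n))$ and $B := \pi(\Delta(2tn))$ respectively. Finally,
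$$|A + kB| \leq \big|\Delta\big((1 + (2k+1)t)n\big)\big| \leq 2^{(2 + (2k+1)t)n} \leq 2^{-tn/2} q,$$
which is at most $\epsilon q$ for large $n$.

\begin{center} {\bf Part Two} \end{center}

Given moduli $q_1,q_2,\dots$, put $Q_j := q_1 \cdots q_j$ and $Q_0 := 1$. Note that
\begin{equation}
\sum_{i > j} {q_i - 1 \over Q_i} = {1 \over Q_j}.
\end{equation}
When an element of $\Z_{q_j}$ is used as a digit, it is identified with its representative in $\{0,\dots,q_j-1\}$.

{\bf Lemma 4} {\em Let $r$ be a positive integer.

(i) Let $W_1,W_2,\dots$ be independent random integers with $|W_j| \leq r(q_j-1)$. Suppose that $W_j$ is $2^{-j}$-flat modulo $q_j$ for all large $j$. Then the law of $T := \sum_j W_j/Q_j$ is absolutely continuous.

(ii) For each $j$ and each $C \subset \Z_{q_j}$ there is a closed set $N_r(j,C)$, of measure at most $4r^2|C|/q_j$, with the following property. If $w_1,w_2,\dots$ are integers with $|w_i| \leq r(q_i - 1)$, and the residue of $w_j$ lies in $C$, then $\sum_i w_i/Q_i \in N_r(j,C)$.}

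{\sc Proof} : (i) Independently for each $j$, couple the residue of $W_j$ optimally with a uniform residue. Set $W_j' := W_j$ if the two agree, and otherwise let $W_j'$ be the digit representing the uniform residue. Then $W_j'$ is uniform modulo $q_j$, and $\Prob(W_j' \neq W_j) \leq 2^{-j}$ for large $j$.

Put $S_0 := 0$ and $S_j := q_jS_{j-1} + W_j'$. By induction $S_j$ is uniform modulo $Q_j$ : given $W_j'$, it is uniform among the residues congruent to $W_j'$ modulo $q_j$. Hence $T' := \sum_j W_j'/Q_j = \lim S_j/Q_j$ is uniformly distributed modulo $1$, and so its law is a.c. By the Borel--Cantelli lemma, $T - T'$ is almost surely rational. Thus for any null Borel set $N$ we have $\Prob(T \in N) \leq \Prob(T' \in N + \Q) = 0$.

(ii) Let $N_r(j,C)$ consist of those $x \in [-r,r]$ for which $Q_jx$ is within distance $r$ of an integer whose residue modulo $q_j$ lies in $C$. By (2) it contains the sums in question. The condition on $Q_jx$ is periodic in $x$ with period $1/Q_{j-1}$, and holds on a proportion at most $2r|C|/q_j$ of each period. This gives the bound on the measure.

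We can now prove Theorem 1. For each $j \geq 1$ apply Lemma 3 with $k = j$ and $\epsilon = 2^{-j}$, obtaining $q_j, A_j, B_j, U_j, V_j$. Take all these variables independent, and set
$$(x_j,y_j) := (U_j,V_j) \ \hbox{ for odd } j, \qquad (x_j,y_j) := (V_j,U_j) \ \hbox{ for even } j.$$
Let $\mu$ and $\nu$ be the laws of $\sum_j x_j/Q_j$ and $\sum_j y_j/Q_j$. Let $E$ be the set of sums $\sum_j e_j/Q_j$ with $e_j \in A_j$ for odd $j$ and $e_j \in B_j$ for even $j$, and define $F$ with the parities interchanged. These sets are compact, and they carry $\mu$ and $\nu$.

Since $x_j - y_j = \pm(U_j - V_j)$ is $2^{-j}$-flat, Lemma 4(i) shows that $\mu * \tilde\nu$ is a.c. If $j \geq k$ is odd, then $|A_j + kB_j| \leq |A_j + jB_j| \leq 2^{-j}q_j$. So by Lemma 4(ii) the measure of $E + kF$ is at most $4(k+1)^2 2^{-j}$. Letting $j \rightarrow \infty$ shows that $E+kF$ is null, and the even values of $j$ do the same for $kE + F$.

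For the second statement take $\lambda := (\mu + \nu)/2$ and $K := E \cup F$. Then
$$K+K+K = 3E \cup (2E+F) \cup (E+2F) \cup 3F.$$
All four sets are null, the outer two because they have translates inside $3E+F$ and $E+3F$. On the other hand $\lambda * \tilde\lambda \geq \frac14(\mu * \tilde\nu + \nu * \tilde\mu)$, and the right-hand side is a.c. with mass $1/2$. Theorem 1 follows.

{\sc Remark} : The same measures say something for every $k$. If $\lambda = p\mu + (1-p)\nu$, then the a.c. part of $\lambda * \tilde\lambda$ has mass at least $2p(1-p)$. That of $\lambda^k$ has mass at most $\binom{k}{2}p^2$, since only terms with two or more factors $\mu$ can contribute. So the second mass can be made an arbitrarily small fraction of the first.

\begin{center} {\bf 3. Mixed convolution powers} \end{center}

A {\em pattern} is a pair $(a,b) \neq (0,0)$ of non-negative integers. Given a finite family of independent random variables, an {\em $(a,b)$-sum} is the sum of $a$ of them minus the sum of $b$ others.

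{\sc Definition :} The pattern $(c,d)$ is {\em separated} from a set $\cal P$ of patterns if, for every $\epsilon > 0$, there are a modulus $q$ and independent $Y_1,\dots,Y_{c+d} \in \Z_q$ such that

(i) $Y_1 + \cdots + Y_c - Y_{c+1} - \cdots - Y_{c+d}$ is $\epsilon$-thin, \\
(ii) every $(a,b)$-sum of the $Y_i$ with $(a,b) \in \cal P$ is $\epsilon$-flat.

The $Y_i$ are allowed to have different laws. The following lemma shows that they can nevertheless be merged into a single measure.

{\bf Lemma 5} {\em Let $\cal P$ and $\cal S$ be sets of patterns, and suppose every member of $\cal S$ is separated from $\cal P$. Then there is a probability measure $\lambda$ on $[0,1]$ such that $\lambda^a * \tilde\lambda^b$ is absolutely continuous for $(a,b) \in \cal P$ and singular for $(a,b) \in \cal S$.}

{\sc Proof} : If $\cal S$ is empty take Lebesgue measure. Otherwise, list in a sequence all the items $(c,d;I_1,\dots,I_{c+d})$, where $(c,d) \in \cal S$ and the $I_i$ are distinct half-open dyadic subintervals of $[0,1)$ of equal length. Only finitely many items use any given length, so the lengths tend to $0$ along the list. For the $j$-th item choose $q_j$ and $Y_{j,1},\dots,Y_{j,c+d}$ as in the definition, with $\epsilon = 2^{-j}$. Let $C_j \subset \Z_{q_j}$ be a set witnessing (i).

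For a label $t \in [0,1)$ let $\lambda_t$ be the law of $\sum_j x_j/Q_j$, where the digits $x_j$ are independent and distributed as follows. If $t$ lies in the interval $I_i$ of the $j$-th item, then $x_j$ has the law of $Y_{j,i}$. If $t$ lies in none of the intervals of that item, then $x_j$ is uniform. Set
$$\lambda := \int_0^1 \lambda_t \, dt .$$
Fix a pattern $(a,b)$ and put $r := a+b$. Then $\lambda^a * \tilde\lambda^b$ is the average, over distinct labels $t_1,\dots,t_r$, of
\begin{equation}
\lambda_{t_1} * \cdots * \lambda_{t_a} * \tilde\lambda_{t_{a+1}} * \cdots * \tilde\lambda_{t_r}.
\end{equation}
The measure (3) is the law of $T = \sum_j W_j/Q_j$, where $W_j$ is the signed sum of the $r$ digits in position $j$. The $W_j$ are independent.

Suppose $(a,b) \in \cal P$. For large $j$, no interval of the $j$-th item contains two of the labels. If some label lies in none of the intervals, then $W_j$ is uniform modulo $q_j$. If not, its residue is distributed as an $(a,b)$-sum of the $Y_{j,i}$. In both cases it is $2^{-j}$-flat. By Lemma 4(i) each measure (3) is a.c., and hence so is their average.

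Suppose $(a,b) \in \cal S$. Let $N$ be the set of points lying in infinitely many of the sets $N_r(j,C_j)$. It is null, because these sets have measure at most $4r^22^{-j}$, and it does not depend on the labels. There are infinitely many $j$ for which the $j$-th item has pattern $(a,b)$ and satisfies $t_i \in I_i$ for all $i$. For each of these, $T \in N_r(j,C_j)$ with probability at least $1 - 2^{-j}$. So every measure (3) is carried by $N$, and the lemma follows.

Separation can be read off from entropies.

{\bf Lemma 6} {\em Let $X_1,\dots,X_{c+d}$ be independent random integers with $\E|X_i| < \infty$, and put $S := X_1 + \cdots + X_c - X_{c+1} - \cdots - X_{c+d}$. Suppose that $H(S) < H(Z)$ for every $(a,b)$-sum $Z$ of the $X_i$ with $(a,b) \in \cal P$. Then $(c,d)$ is separated from $\cal P$.}

{\sc Proof} : There are only finitely many such $Z$, so we can choose $L_0, L$ with $H(S) < L_0 < L < H(Z)$ for all of them. For large $n$, Lemma 2 gives a prime $q \geq 2^{Ln}$ and a single homomorphism $\pi$ making every $\pi(Z^{[n]})$ $\epsilon$-flat. Take $Y_i := \pi(X_i^{[n]})$. At most $2^{L_0n}$ values of $S^{[n]}$ have probability at least $2^{-L_0n}$, and by the law of large numbers their total probability tends to $1$. Since $2^{L_0n} = o(q)$, the variable $\pi(S^{[n]})$ is $\epsilon$-thin for large $n$.

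The measures $\lambda^a * \tilde\lambda^b$ and $\lambda^b * \tilde\lambda^a$ are reflections of each other, so only $b \leq a$ need be considered. For a fixed length there is no other restriction :

{\bf Theorem 7} {\em Let $m \geq 2$ and let $J$ be any subset of $\{0,1,\dots,\lfloor m/2 \rfloor\}$. Then there is a probability measure $\lambda$ on $[0,1]$ such that, for $0 \leq b \leq m/2$, the measure $\lambda^{m-b} * \tilde\lambda^b$ is singular if $b \in J$ and absolutely continuous if $b \notin J$.}

{\sc Proof} : Put $g := 2m+1$, and let $\xi_1,\dots,\xi_m$ be independent and uniform on $\{g,g^2,\dots,g^M\}$. Let $Z$ be a $(u,v)$-sum of the $\xi_i$ with $u+v = m$. Collecting terms expresses $Z$ in base $g$ with digits in $[-m,m]$, and this expansion is unique. Hence a value of $Z$ arising from distinct $\xi_i$ arises from exactly $u!\,v!$ tuples. The $\xi_i$ are distinct with probability $1 - O(1/M)$, and no value arises from more than $M^m$ tuples. Thus, as $M \rightarrow \infty$,
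$$H(Z) = m\log_2 M - \log_2(u!\,v!) + O\Big({\log M \over M}\Big).$$
For large $M$, therefore, $\xi_1 + \cdots + \xi_m$ has strictly smaller entropy than every such sum in which both signs occur.

Let $d \in J$. Set $X_i := \xi_i$ for $i \leq m-d$ and $X_i := -\xi_i$ otherwise. For the pattern $(m-d,d)$, the variable $S$ of Lemma 6 is then $\xi_1 + \cdots + \xi_m$. An $(m-b,b)$-sum of the $X_i$ gives all the $\xi_i$ the same sign only if $b = d$ or $b = m-d$. When $b \leq m/2$, either case forces $b = d$. So $(m-d,d)$ is separated from $\{(m-b,b) : b \leq m/2, \ b \notin J\}$, and Lemma 5 applies.

{\sc Remark} : The choice $m=2$, $J = \{0\}$ recovers the theorem of [1]. The choice $m = 2$, $J = \{1\}$ gives a measure with more sums than differences, in the sense that $\lambda * \lambda$ is a.c. and $\lambda * \tilde\lambda$ is singular.

We next compare patterns of different lengths.

{\bf Theorem 8} {\em (i) There is a probability measure $\lambda$ on $[0,1]$ such that $\lambda^3 * \tilde\lambda^3$ is absolutely continuous and $\lambda^7$ is singular.

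(ii) For every sufficiently large $a$ there is a probability measure $\lambda$ on $[0,1]$ such that $\lambda^a * \tilde\lambda$ is absolutely continuous and $\lambda^{a+r}$ is singular, where $r = \lfloor \frac13 \log_2 a \rfloor$.}

{\sc Proof} : Fix $\rho \in (0,1)$. For $s > 0$ let $G_s$ be a negative binomial variable,
$$\Prob(G_s = j) = {\Gamma(j+s) \over \Gamma(s)\, j!}(1-\rho)^s\rho^j, \qquad \E z^{G_s} = \Big({1-\rho \over 1 - \rho z}\Big)^s, \qquad \E G_s = {s\rho \over 1-\rho}.$$
The parameter $s$ adds under independent sums. By Lemmas 5 and 6, each part reduces to one inequality between entropies.

(i) Take $X_1,\dots,X_7$ distributed as $G_{1/3}$. In this part we use natural logarithms and let $\rho \rightarrow 1$. A $(3,3)$-sum $Z$ is the difference of two independent copies of $G_1$, so $\Prob(Z = j) = \frac{1-\rho}{1+\rho}\rho^{|j|}$. Hence
\begin{equation}
H(Z) = \ln{1+\rho \over 1-\rho} + {2\rho \over 1-\rho^2}\ln{1 \over \rho} = \ln{1 \over 1-\rho} + 1 + \ln 2 + o(1).
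\end{equation}
The sum of all seven variables has the law of $G_s$ with $s = 7/3$, and
$$H(G_s) = \ln\Gamma(s) + s\ln{1 \over 1-\rho} + {s\rho \over 1-\rho}\ln{1 \over \rho} - \E\ln{\Gamma(G_s+s) \over G_s!}.$$
Since $s \geq 2$, the log-convexity of $\Gamma$ gives $\Gamma(j+s)/j! \geq (j+1)^{s-1}$. If $P$ is Poisson with mean $x$, then $\E\,(P+1)^{-1} \leq 1/x$, so $\E\ln(P+1) \geq \ln x$ by Jensen's inequality. Now $G_s$ is a Poisson variable with random mean $\gamma\rho/(1-\rho)$, where $\gamma$ has density $x^{s-1}e^{-x}/\Gamma(s)$. With $\psi := \Gamma'/\Gamma$ it follows that
$$\E\ln(G_s+1) \geq \psi(s) + \ln{\rho \over 1-\rho},$$
and therefore
\begin{equation}
H(G_s) \leq \ln{1 \over 1-\rho} + s + \ln\Gamma(s) - (s-1)\psi(s) + o(1).
\end{equation}
We have $\Gamma(7/3) = \frac49\Gamma(1/3) = 1.1906\dots$ and $\psi(7/3) = \psi(1/3) + \frac{15}{4} = 0.6179\dots$. So the constant in (5) is less than $1.685$, whereas that in (4) exceeds $1.693$. Thus $H(G_{7/3}) < H(Z)$ when $\rho$ is close to $1$.

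(ii) Take $\rho = 1/2$ and $X_1,\dots,X_{a+r}$ distributed as $G_{1/a}$, and return to bits. Comparing with the distribution $2^{-j-1}$, Gibbs' inequality gives
$$H(X_1 + \cdots + X_{a+r}) \leq \E(G_{1+r/a} + 1) = 2 + {r \over a}.$$
An $(a,1)$-sum $Z$ is the difference of independent copies of $G_1$ and $G_{1/a}$. For $j \geq 0$ it satisfies
$$\Prob(Z=j) = 2^{-j-1}\,\E\, 2^{-G_{1/a}} = 2^{-j-1}(1-\tau), \qquad \hbox{where } \tau := 1 - (2/3)^{1/a}.$$
Hence, as $a \rightarrow \infty$,
$$H(Z) \geq h(\tau) + 2(1-\tau) = 2 + \big(\ln\tfrac32 + o(1)\big){\log_2 a \over a}.$$
As $\ln\frac32 > \frac13$, this exceeds $2 + r/a$ for large $a$.

\begin{center} {\bf 4. Can one half be improved ?} \end{center}

The measure $\lambda$ of Theorem 1 has two pieces, and its a.c. differences come from pairs with one point in each. So these pairs form a complete bipartite graph. By Tur\'an's theorem any larger mass would force triangles, and we now show that triangles are all that is missing.

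{\bf Theorem 9} {\em Let $k \geq 3$. Suppose there is a probability measure $\lambda$ on $\R$ such that $\lambda^k$ is singular and the absolutely continuous part of $\lambda * \tilde\lambda$ has mass greater than $1 - 1/(k-1)$. Then there is a probability measure $\sigma$ on $[0,1]$ such that $\sigma * \tilde\sigma$ is absolutely continuous and $\sigma^k$ is singular.}

{\sc Proof} : By Lemma 5 it is enough to separate $(k,0)$ from $\{(1,1)\}$. Let $\epsilon > 0$.

{\sc Step I} : {\em Localisation.} Choose a null Borel set $N = -N$ carrying the singular part of $\lambda * \tilde\lambda$. Call two points $x,y$ {\em adjacent} if $x - y \notin N$. The probability $\alpha$ that two independent points of law $\lambda$ are adjacent is the mass of the a.c. part.

Suppose that $k$ independent points were almost never pairwise adjacent. Then, by Tur\'an's theorem, $n$ independent points would almost surely contain at most $(1 - \frac{1}{k-1})n^2/2$ adjacent pairs. Taking expectations and letting $n \rightarrow \infty$ would give $\alpha \leq 1 - \frac{1}{k-1}$, contrary to the hypothesis.

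So $k$ points are pairwise adjacent with positive probability. By the martingale convergence theorem, for $\lambda \times \lambda$-almost every adjacent pair, the conditional probability of adjacency in the dyadic square around it tends to $1$ as the square shrinks. Hence there are dyadic intervals $I_1,\dots,I_k$ of positive $\lambda$-measure with the following property. If $\xi_1,\dots,\xi_k$ are independent, and $\xi_i$ has law $\lambda$ conditioned on $I_i$, then $\Prob(\xi_i - \xi_j \notin N) \geq 1 - \epsilon$ whenever $i \neq j$.

The law of each $\xi_i$ is at most a constant multiple of $\lambda$. So the law of $\xi_i - \xi_j$ has an a.c. part of mass at least $1-\epsilon$, and the law of $\xi_1 + \cdots + \xi_k$ is singular.

{\sc Step II} : {\em Flattening.} For $f \in L^1(\R)$, the functions
$$x \mapsto {1 \over M}\sum_{l \in \Z} f\Big({x+l \over M}\Big)$$
converge in $L^1[0,1)$ to the constant $\int f$ as $M \rightarrow \infty$. This is clear for continuous $f$ of compact support, and follows in general by approximation. So we can fix an integer $M$ such that each $M(\xi_i - \xi_j)$, $i \neq j$, taken modulo $1$, is within distance $2\epsilon$ of a uniform element of $\R/\Z$. The law of $M(\xi_1 + \cdots + \xi_k)$ modulo $1$ is still singular, so it gives mass at least $1 - \epsilon$ to some compact null set $D \subset \R/\Z$.

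{\sc Step III} : {\em Discretisation.} Let $L := \lceil 1/\epsilon \rceil$, and let $R_1,\dots,R_k$ be uniform on $\{0,\dots,L-1\}$, independent of each other and of the $\xi_i$. For a large integer $q$ set
$$Y_i := \lfloor qM\xi_i \rfloor + R_i \pmod q .$$
For $i \neq j$ we have
$$Y_i - Y_j \equiv \lfloor qM(\xi_i - \xi_j) \rfloor + (R_i + e) - R_j \pmod q,$$
where $e \in \{0,1\}$ depends only on $\xi_i$ and $\xi_j$. Given these two variables, $R_i + e$ is within distance $1/L \leq \epsilon$ of $R_i$. The first term on the right is $2\epsilon$-flat by Step II, and it remains so after the independent variable $R_i - R_j$ is added. Thus $Y_i - Y_j$ is $3\epsilon$-flat.

On the other hand, with probability at least $1-\epsilon$ the point $(Y_1 + \cdots + Y_k)/q$ lies within $kL/q$ of $D$. The number of residues $y$ for which $y/q$ is this close to $D$ is at most $q$ times the measure of the $(kL+1)/q$-neighbourhood of $D$. Since $D$ is compact and null, that number is $o(q)$. So $Y_1 + \cdots + Y_k$ is $\epsilon$-thin for large $q$. As $\epsilon$ was arbitrary, Theorem 9 is proved.

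{\sc Remark} : Let $\alpha_k$ be the supremum of the mass of the a.c. part of $\lambda * \tilde\lambda$, taken over probability measures with $\lambda^k$ singular. Then $\alpha_2 = 1$ by [1]. Theorems 1 and 9 together show that $\alpha_3 \in \{\frac12, 1\}$, and that in either case the supremum is attained.

\begin{center} {\bf 5. Concluding remarks} \end{center}

The main question left open is whether $\alpha_3$ equals $1/2$ or $1$. By Lemmas 5 and 6, to prove that it equals $1$ it would suffice to find three independent random integers, of finite mean, with
\begin{equation}
H(X_i - X_j) > H(X_1 + X_2 + X_3) \qquad \hbox{for all } i \neq j.
\end{equation}
The idea of Lemma 3, with one geometric variable and two rare steps, achieves this for two of the three pairs. It fails for the pair of rare steps. We have found no triple satisfying (6). If $\alpha_3 = 1/2$, then in particular $H(X_1 - X_2) \leq H(X_1+X_2+X_3)$ for all independent and identically distributed random integers of finite mean, and we do not know how to prove this inequality either.

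For $k \geq 4$ we cannot even show that $\alpha_k > 0$. For $k=4$, the method of Theorem 1 would require $\mu * \tilde\nu$ to be a.c. and $\mu^2 * \nu^2$ to be singular. Lemma 3 does not provide this, because a second geometric summand adds far more entropy than the rare steps gain.

Finally, one may ask for the largest $k = k(a)$, possibly infinite, such that $\lambda^a * \tilde\lambda^a$ can be a.c. while $\lambda^k$ is singular. Theorem 7 gives $k(a) \geq 2a$, and Theorem 8 gives $k(3) \geq 7$. If $k(a) \geq 3a$ for a single value of $a$, then $\lambda^a$ solves the problem of Connolly and Williamson for threefold sums.

\begin{center} {\bf References} \end{center}

[1] D.M. Connolly and J.H. Williamson, {\em An application of a theorem of Singer}, Proc. Edinburgh Math. Soc. 19 (1974), 119--123.

[2] J.A. Haight, {\em Difference covers which have small $k$-sums for any $k$}, Mathematika 20 (1973), 109--118.

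[3] F. Hennecart, G. Robert and A. Yudin, {\em On the number of sums and differences}, Ast\'erisque 258 (1999), 173--178.

[4] R. Impagliazzo, L.A. Levin and M. Luby, {\em Pseudo-random generation from one-way functions}, in : Proc. 21st ACM Symposium on Theory of Computing (1989), pp. 12--24.

[5] G. Iyer, O. Lazarev, S.J. Miller and L. Zhang, {\em Generalized more sums than differences sets}, J. Number Theory 132 (2012), 1054--1073.

[6] N. Kravitz, {\em Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}. Preprint, arXiv:2606.27087.

[7] A. Lapidoth and G. Pete, {\em On the entropy of the sum and of the difference of independent random variables}, in : Proc. 25th IEEE Convention of Electrical and Electronics Engineers in Israel (2008).

[8] P.M. Ludvik, {\em On a singular measure of D.M. Connolly and J.H. Williamson}, Proc. Edinburgh Math. Soc., doi:10.1017/S0013091500015765.

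[9] I.Z. Ruzsa, {\em More differences than multiple sums}. Preprint, arXiv:1601.04146.

\end{document}
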